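\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{xmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\VT}{\mathcal{VT}}
\newcommand{\SYT}{\mathcal{SYT}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\pn}{\mathrm{pn}}
\newcommand{\flip}{\mathrm{flip}}

\title{Flattening Peaks: Short Bijections for\\ Sequences, Set Partitions and Vacillating Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Halverson and Lewandowski gave bijections for the partition algebra identities
$n^k=\sum_\lambda f^\lambda m_k^\lambda$ and $B(2k)=\sum_\lambda (m_k^\lambda)^2$.
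We prove both bijectively with one operation on walks in Young's lattice: delete the trivial peaks and turn the other peaks into valleys. This lowers $n$ by one, and it reduces the first identity to the binomial theorem and the second to the recurrence for the Bell numbers. The proofs use no insertion, jeu de taquin or growth diagrams. The same induction gives the flip symmetry of the Halverson--Lewandowski correspondence and its restriction to the diagram subalgebras.
\end{abstract}

\section{Introduction}

Let $V$ be the permutation module of the symmetric group $S_n$. For $n\ge 2k$, the centralizer of $S_n$ on $V^{\otimes k}$ is the partition algebra, whose dimension is the Bell number $B(2k)$. Its irreducible modules are indexed by
$\Lambda_n^k=\{\lambda\vdash n \mid n-\lambda_1\le k\}$, and their dimensions $m_k^\lambda$ count vacillating tableaux. Decomposing $V^{\otimes k}$ and the algebra itself leads to
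\begin{equation}\label{eq:main}
{\rm (a)}\quad n^k=\sum_{\lambda\in\Lambda_n^k} f^\lambda m_k^\lambda,
\qquad\qquad
{\rm (b)}\quad B(2k)=\sum_{\lambda\in\Lambda_n^k}(m_k^\lambda)^2,
\end{equation}
where $f^\lambda$ counts standard tableaux of shape $\lambda$.

The main results of Halverson and Lewandowski \cite[Theorems 3.1 and 4.4]{HL} are bijective proofs of these identities, built from row insertion and jeu de taquin. Their bijection for (b) restricts to the familiar subalgebras of the partition algebra, and they use growth diagrams to show that it is symmetric. Chen, Deng, Du, Stanley and Yan \cite{CDDSY} independently found the insertion behind (b). An earlier bijection for (b) is due to Martin and Rollet \cite{MR}.

Several other proofs are now known. Krattenthaler \cite{Kr1,Kr2} treats both identities with growth diagrams, passing through fillings of Ferrers shapes. Colmenarejo, Orellana, Saliola, Schilling and Zabrocki \cite{COSSZ} apply RSK to sets, with set-valued tableaux in place of vacillating tableaux. The simplest bijection for (a) that we know is that of Wu and Yan \cite{WY}. It dispenses with jeu de taquin, but still rests on row insertion and its inverse. They also derive both identities, without bijections, by calculating with up and down operators.

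We argue by induction on $n$. A vacillating tableau starts at the one-row shape $(n)$, so its first step is forced. Once that step is removed, the walk is a string of peaks based at partitions of $n-1$. We delete the peaks that add and remove a box in the first row, and push the others down into valleys. What remains is a walk of the same kind for $n-1$. In (a) the deleted peaks mark the positions of the letter $n$, and in (b) they mark one block of a set partition. This has three advantages.
\begin{enumerate}
\item The only real input is that a box can be added to row $a\ge 2$ of a partition exactly when a box can be removed from row $a-1$. No entry of a tableau is ever moved, and no array is filled in. Sections 2.2, 3 and 4 contain the entire proof and quote no result.
\item The two identities have the same proof, and it works for every $n$. For (b) it gives the refinement by number of blocks from \cite{MR}.
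\item The further properties in \cite[\S5]{HL} come from the same induction, once the deleted peaks are recorded in a left-right symmetric way (Section 5).
\end{enumerate}

The ingredients are known. Lemma \ref{lem:peak} is the local rule of Fomin \cite{Fo}, a bijective form of the relation $DU=UD+I$ in Stanley's differential posets \cite{St}, and Lemma \ref{lem:flat} is the binomial expansion of $(UD+I)^m$. Removing the end steps of a vacillating walk and regrouping the rest appears in \cite{CFLM}. The shift of arcs in Section 5 is the bijection of Gil and Tirrell \cite{GT}. Our contribution is the proof obtained by applying the local rule to all peaks at once and discarding the trivial ones. It is the proof, rather than the maps, that we claim as new: the map in Section 3 turns out to be that of \cite{WY} (not the jeu de taquin map of \cite{HL}), and the map in Section 5 is that of \cite{HL} and \cite{CDDSY}. The bijection of \cite{MR} is also recursive, and we have not determined how it relates to the one in Section 4.

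\section{Vacillating Tableaux, Peaks and Valleys}

\subsection{Tableaux and Diagrams}

Let $[m]=\{1,\dots,m\}$. A \emph{walk} is a sequence of partitions in which each step adds a box ($\nearrow$) or removes a box ($\searrow$). We regard a standard tableau of shape $\lambda\vdash n$ as the walk $\lambda\searrow\cdots\searrow\emptyset$ that removes the entries $n,\dots,1$ in turn, and write $\SYT(\lambda)$ for the set of these. A \emph{vacillating tableau} of shape $\lambda\vdash n$ and length $2k$ is a walk
\[
(n)=\lambda^{(0)}\searrow\lambda^{(1/2)}\nearrow\lambda^{(1)}\searrow\cdots\searrow\lambda^{(k-1/2)}\nearrow\lambda^{(k)}=\lambda ,
\]
where $(0)=\emptyset$. These form a set $\VT_k(\lambda)$ of size $m_k^\lambda$, which is empty unless $\lambda\in\Lambda_n^k$. In \cite{HL} the sum in (\ref{eq:main}.b) is indexed by the partitions $\lambda^*=(\lambda_2,\lambda_3,\dots)$. For $n\ge2k$ this is only a change of labels, and we keep the first row throughout.

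Let $A_k$ be the set of \emph{diagrams}, that is, set partitions of $\{1,\dots,k\}\cup\{1',\dots,k'\}$. We identify $j'$ with $2k+1-j$, so that a diagram is a set partition of $[2k]$.

\subsection{Flattening}

Let $\alpha$ and $\beta$ be partitions of the same size. A \emph{peak} from $\alpha$ to $\beta$ is a walk $\alpha\nearrow\rho\searrow\beta$, and a \emph{valley} is a walk $\alpha\searrow\sigma\nearrow\beta$. Either one has \emph{type} $(a,b)$ if it adds a box in row $a$ and removes a box in row $b$. Thus $a=b$ exactly when $\alpha=\beta$. A peak of type $(1,1)$ is \emph{trivial}. Exactly one trivial peak starts at each partition, and it ends where it starts.

To \emph{lower} a nontrivial peak of type $(a,b)$, replace it by the valley with the same ends and with type
\begin{equation}\label{eq:rule}
(a,b)\ \text{ if } a\ne b,\qquad\qquad (a-1,a-1)\ \text{ if } a=b.
\end{equation}

\begin{lem}\label{lem:peak}
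Lowering is a bijection from the nontrivial peaks from $\alpha$ to $\beta$ onto the valleys from $\alpha$ to $\beta$.
\end{lem}

\begin{proof}
If $\alpha\ne\beta$, a peak must pass through $\alpha\cup\beta$ and a valley through $\alpha\cap\beta$. Each exists exactly when $\alpha\setminus\beta$ is a single box. Both then remove that box and add $\beta\setminus\alpha$, so they have the same type. If $\alpha=\beta$ and $a\ge2$, then a peak of type $(a,a)$ and a valley of type $(a-1,a-1)$ each exist exactly when $\alpha_{a-1}>\alpha_a$.
\end{proof}

To \emph{flatten} a string of $m$ consecutive peaks, delete the trivial peaks, lower the others, and record the set $K\subseteq[m]$ of positions of those that were lowered.

\begin{lem}\label{lem:flat}
Flattening is a bijection from the strings of $m$ peaks from $\alpha$ to $\beta$ onto the pairs consisting of a set $K\subseteq[m]$ and a string of $|K|$ valleys from $\alpha$ to $\beta$.
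\end{lem}

\begin{proof}
To invert it, raise each valley to a peak by Lemma \ref{lem:peak}, and insert the unique trivial peak at each position outside $K$.
\end{proof}

\section{A Bijection for $n^k=\sum_\lambda f^\lambda m_k^\lambda$}

Let $\W(n,k)$ be the set of walks that start at $(n)$, pass through $k$ valleys, and then descend to $\emptyset$ in $n$ steps. Cutting after the last valley identifies
\[
\W(n,k)=\bigsqcup_{\lambda\in\Lambda_n^k}\VT_k(\lambda)\times\SYT(\lambda).
\]
For $n\ge1$, a walk $w\in\W(n,k)$ consists of the forced step $(n)\searrow(n-1)$, then $k$ peaks, and then a descent to $\emptyset$ in $n-1$ steps. Drop the first step and flatten the peaks. By Lemma \ref{lem:flat}, this is a bijection $w\mapsto(K,w')$,
\begin{equation}\label{eq:recW}
\W(n,k)\longleftrightarrow\bigsqcup_{K\subseteq[k]}\W(n-1,|K|).
\end{equation}
Define the \emph{sequence of $w$} recursively: put $n$ in the positions of $[k]\setminus K$, and fill the positions of $K$, from left to right, with the sequence of $w'$. The one-point walk in $\W(0,0)$ has the empty sequence.

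\begin{xmp}
Each row below is obtained by flattening the one above it. We write $211$ for $(2,1,1)$, and show the tops of trivial peaks in bold.
\[
\begin{array}{c|l|c|c}
n&\text{walk}&K&\text{sequence so far}\\ \hline
4&4,\,3,\,31,\,21,\,\mathbf{31},\,21,\,211,\,21,\,22,\,21,\,2,\,1,\,\emptyset&\{1,3,4\}&(\cdot,4,\cdot,\cdot)\\
3&3,\,2,\,21,\,2,\,21,\,11,\,21,\,2,\,1,\,\emptyset&\{1,2,3\}&(\cdot,4,\cdot,\cdot)\\
2&2,\,1,\,\mathbf{2},\,1,\,11,\,1,\,\mathbf{2},\,1,\,\emptyset&\{2\}&(2,4,\cdot,2)\\
1&1,\,\emptyset,\,\mathbf{1},\,\emptyset&\emptyset&(2,4,1,2)
\end{array}
\]
So $(2,4,1,2)$ corresponds to the vacillating tableau $(4,3,31,21,31,21,211,21,22)$ and the standard tableau with rows $1\,2$ and $3\,4$.
\end{xmp}

\begin{thm}\label{thm:one}
For all $n,k\ge0$, sending a walk to its sequence is a bijection from $\bigsqcup_{\lambda\in\Lambda_n^k}\VT_k(\lambda)\times\SYT(\lambda)$ onto $[n]^k$. This proves {\rm(\ref{eq:main}.a)}.
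\end{thm}

\begin{proof}
Induct on $n$. For $n=0$, both sets have one element if $k=0$ and are empty otherwise. For $n\ge1$, a sequence in $[n]^k$ amounts to a set $K\subseteq[k]$, the positions of the letters other than $n$, together with a sequence in $[n-1]^{|K|}$. Now apply \eqref{eq:recW} and the induction hypothesis.
\end{proof}

\section{A Bijection for $B(2k)=\sum_\lambda (m_k^\lambda)^2$}

Let $\C(n,m)$ be the set of strings of $m$ valleys from $(n)$ to $(n)$. A walk in $\C(n,2k)$ is a vacillating tableau $Q$ followed by the reverse of a vacillating tableau $P$ of the same shape, so
\[
\C(n,2k)=\bigsqcup_{\lambda\in\Lambda_n^k}\VT_k(\lambda)\times\VT_k(\lambda).
\]
For $n,m\ge1$, the first and last steps of $w\in\C(n,m)$ are forced, and between them lie $m-1$ peaks from $(n-1)$ to $(n-1)$. Drop these two steps and flatten. By Lemma \ref{lem:flat}, this is a bijection $w\mapsto(K,w')$,
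\begin{equation}\label{eq:recC}
\C(n,m)\longleftrightarrow\bigsqcup_{K\subseteq[m-1]}\C(n-1,|K|).
\end{equation}
From now on we number the valleys of $w'$ by the elements of $K$, in increasing order. Define the \emph{set partition of $w$} recursively: take the set partition of $w'$, which partitions $K$, and add the block $[m]\setminus K$. A walk with no valleys has the empty set partition.

\begin{xmp}\label{ex:closed}
For $n=m=6$, the walk in the first row below gives the blocks in the last column.
\[
\begin{array}{c|l|c|c}
n&\text{walk}&K&\text{block}\\ \hline
6&6,\,5,\,51,\,41,\,411,\,311,\,411,\,41,\,51,\,5,\,51,\,5,\,6&\{1,2,3,4,5\}&\{6\}\\
5&5,\,4,\,41,\,31,\,311,\,31,\,41,\,4,\,\mathbf{5},\,4,\,5&\{1,2,3\}&\{4,5\}\\
4&4,\,3,\,31,\,3,\,31,\,3,\,4&\{1,2\}&\{3\}\\
3&3,\,2,\,\mathbf{3},\,2,\,3&\emptyset&\{1,2\}
\end{array}
\]
\end{xmp}

\begin{thm}\label{thm:two}
For all $n,m\ge0$, sending a walk to its set partition is a bijection from $\C(n,m)$ onto the set partitions of $[m]$ with at most $n$ blocks. For $n\ge m=2k$, it is a bijection from $\bigsqcup_{\lambda\in\Lambda_n^k}\VT_k(\lambda)\times\VT_k(\lambda)$ onto $A_k$. This proves {\rm(\ref{eq:main}.b)}.
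\end{thm}

\begin{proof}
Induct on $n$. Both sets have one element if $m=0$, and both are empty if $n=0<m$. For $n,m\ge1$, a set partition of $[m]$ with at most $n$ blocks amounts to a set $K\subseteq[m-1]$, the complement of the block containing $m$, together with a set partition of $K$ with at most $n-1$ blocks. Now apply \eqref{eq:recC} and the induction hypothesis.
\end{proof}

\begin{rem}
Theorem \ref{thm:two} is the part of Theorem \ref{thm:one} with $\lambda=(n)$: the blocks are the sets of positions that carry equal letters. The analogous fact for the jeu de taquin map is proved in \cite{BHPYZ}.
\end{rem}

\section{Properties of the Flattening Algorithm}

The proof of \eqref{eq:main} is complete. We now derive the properties that relate (\ref{eq:main}.b) to the subalgebras. Removing the block of $m$ favors one end of $[m]$, so we combine \eqref{eq:recC} with a symmetric way of taking a set partition apart.

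An \emph{arc} of a set partition $\pi$ of $[m]$ is a pair $(p,q)$, with $p<q$, of consecutive elements of a block. A set of pairs $p<q$ is the arc set of a set partition exactly when no two pairs have the same left endpoint or the same right endpoint. Let $m\ge1$, and replace each arc $(p,q)$ by $(p,q-1)$. The possible results are all the sets of pairs $p\le q$ in $[m-1]$ with distinct left endpoints and distinct right endpoints. In such a set, a loop $(p,p)$ meets no other pair. Let $K$ be the set of points that occur. The loops are then the singletons, and the other pairs are the arcs, of a set partition $\pi'$ of $K$, and every set partition of a subset of $[m-1]$ arises once in this way. We call the bijection $\pi\mapsto(K,\pi')$ the \emph{shift} \cite{GT}.

For $n\ge m\ge1$ and $w\in\C(n,m)$ with flattening $(K,w')$, let $\Phi(w)$ be the set partition of $[m]$ whose shift is $(K,\Phi(w'))$. For $m=0$, let $\Phi(w)$ be empty. Since $n-1\ge|K|$, induction on $m$ and \eqref{eq:recC} show that $\Phi$ is a bijection from $\C(n,m)$ onto the set partitions of $[m]$. When $m=2k$, we write $d\to(P,Q)$ if $d=\Phi(w)$ and $w$ is $Q$ followed by the reverse of $P$.

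\begin{xmp}
From bottom to top, $\Phi$ sends the walks of Example \ref{ex:closed} to
\[
1\,|\,2,\qquad 123,\qquad 13\,|\,24\,|\,5,\qquad 14\,|\,256\,|\,3 .
\]
\end{xmp}

Two arcs $(p,q)$ and $(r,s)$ \emph{cross} if $p<r<q<s$.

\begin{prop}\label{prop:props}
Let $n\ge m$, let $w\in\C(n,m)$ and $\pi=\Phi(w)$, and let the $t$th valley of $w$ have type $(a_t,b_t)$.
\begin{itemize}
\item[\rm(a)] The point $t$ is the left endpoint of an arc of $\pi$ if and only if $a_t>1$, and is a right endpoint if and only if $b_t>1$. The pair $(t,t+1)$ is an arc if and only if $a_t=b_{t+1}=2$.
\item[\rm(b)] The set partition $\pi$ has no crossing if and only if every shape in $w$ has at most two rows.
\item[\rm(c)] Reversing $w$ reflects $\pi$ by $t\mapsto m+1-t$.
\end{itemize}
\end{prop}

\begin{proof}
Induct on $m$, the case $m=0$ being clear. Let $\pi'=\Phi(w')$. We have $b_1=a_m=1$, and the $t$th peak of $w$ has type $(a_t,b_{t+1})$.

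(a) The point $1$ is never a right endpoint and $m$ is never a left endpoint, so it suffices to examine each peak. If the $t$th peak is trivial, then $t\notin K$, so no arc starts at $t$ or ends at $t+1$. If it has type $(2,2)$, its valley has type $(1,1)$. Then $t$ is a singleton of $\pi'$ by induction, and $(t,t+1)$ is an arc of $\pi$. In all other cases, an entry of the type exceeds $1$ after lowering exactly when it did before, and at least one entry does. So $t$ is not a singleton of $\pi'$, and $(t,t+1)$ is not an arc. Then $t$ starts an arc in $\pi'$ exactly when it starts one in $\pi$, and $t$ ends an arc in $\pi'$ exactly when $t+1$ ends one in $\pi$. The claim follows by induction.

(b) The inequalities $p<r<q<s$ are equivalent to $p<r\le q-1<s-1$. Hence $\pi$ has a crossing exactly when $\pi'$ has a crossing or a point that is both a left and a right endpoint. By \eqref{eq:rule}, the walk $w$ has a step below row $2$ exactly when $w'$ has such a step or a valley with both entries of its type greater than $1$. These conditions on $\pi'$ and $w'$ are equivalent, by induction and (a).

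(c) Lowering commutes with reversal, so reversing $w$ reverses $w'$ and reflects $K$ by $t\mapsto m-t$. Reflecting $\pi$ reflects its shifted pairs by the same map $t\mapsto m-t$. Now use induction.
\end{proof}

For $d\in A_k$, the \emph{propagating number} $\pn(d)$ counts the blocks that contain both primed and unprimed points, and $\flip(d)$ is obtained by exchanging each $j$ with $j'$. The Brauer monoid $B_k$ consists of the diagrams whose blocks all have size two. The rook monoid $R_k$ consists of those with at most one primed and at most one unprimed point in each block. The planar monoid $P_k$ consists of those with no crossing arcs. The symmetric group, Temperley--Lieb monoid and planar rook monoid are the intersections $S_k=B_k\cap R_k$, $T_k=B_k\cap P_k$ and $P\!R_k=R_k\cap P_k$.

\begin{cor}\label{cor:sub}
Let $n\ge2k$ and let $d\to(P,Q)$, with common shape $\lambda$. Then $\pn(d)=|\lambda^*|$ and $\flip(d)\to(Q,P)$. Moreover,
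\begin{itemize}
\item[\rm(a)] $d\in B_k$ if and only if each valley of $P$ and of $Q$ has exactly one step in row $1$;
\item[\rm(b)] $d\in R_k$ if and only if each down step of $P$ and of $Q$ is in row $1$;
\item[\rm(c)] $d\in P_k$ if and only if each shape in $P$ and in $Q$ has at most two rows.
\end{itemize}
\end{cor}

\begin{proof}
A propagating block has exactly one arc leaving $[k]$, and other blocks have none. So $\pn(d)$ is the number of left endpoints in $[k]$ minus the number of right endpoints in $[k]$. By Proposition \ref{prop:props}(a), this is the net number of boxes that $Q$ adds below row $1$, which is $|\lambda^*|$. The flip is the reflection in Proposition \ref{prop:props}(c).

We have $d\in B_k$ exactly when each point lies on exactly one arc. We have $d\in R_k$ exactly when $[k]$ contains no right endpoint and its complement contains no left endpoint. So (a) and (b) follow from Proposition \ref{prop:props}(a), and (c) is Proposition \ref{prop:props}(b).
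\end{proof}

Let $M$ be one of $A_k$, $B_k$, $R_k$, $P_k$, $S_k$, $T_k$, $P\!R_k$, or the set of diagrams with a given propagating number. In each case, Corollary \ref{cor:sub} describes $M$ by imposing one condition on both $P$ and $Q$. If $m_M^\lambda$ tableaux of shape $\lambda$ satisfy this condition, we obtain bijective proofs of
\[
|M|=\sum_\lambda (m_M^\lambda)^2
\qquad\text{and}\qquad
|\{d\in M\mid \flip(d)=d\}|=\sum_\lambda m_M^\lambda .
\]

\begin{rem}
The monoid $A_{k-1/2}$ consists of the diagrams in $A_k$ with $k$ and $k'$ in one block. By Proposition \ref{prop:props}(a), these correspond to the walks whose middle peak has type $(2,2)$. Removing that peak leaves two vacillating tableaux of length $2k-1$ with a common shape $\mu$. Every such pair occurs, because $\mu_2\le k-1<n-k\le\mu_1$ allows a box to be added in row $2$. This gives the analogue of (\ref{eq:main}.b) for $B(2k-1)$.
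\end{rem}

We end by identifying our maps with known ones. This is the only place where Schensted's row insertion appears, and nothing above depends on it. We use the following standard observation behind Fomin's rule. Let $T$ be a tableau with distinct entries, whose largest entry $y$ lies in row $r$, and let $x<y$ be absent from $T$.
\begin{quote}
$(*)$ Inserting $x$ and deleting $y$ give the same tableau in either order. The shapes form a nontrivial peak in one order and its lowering in the other.
\end{quote}
Indeed, if the insertion does not bump $y$, then it is unaffected by $y$ and ends outside row $r$. If some $z$ bumps $y$, then $y$ moves to the end of row $r+1$, giving a peak of type $(r+1,r+1)$. With $y$ deleted first, $z$ stops in the box of $y$, giving a valley of type $(r,r)$.

The algorithm of \cite[\S4]{HL} labels each arc $(p,q)$ of $\pi$ by $m+1-q$ and starts with an empty tableau. For $t=1,\dots,m$, it deletes the label of the arc ending at $t$, which is then the largest entry, and inserts the label of the arc starting at $t$. To restore the first row, regard a change in row $r$ as a step in row $r+1$, and a missing arc as a step in row $1$.

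\begin{prop}
These steps are those of $\Phi^{-1}(\pi)$. Thus $d\to(P,Q)$ is the correspondence of {\rm\cite[Theorem 4.4]{HL}}.
\end{prop}

\begin{proof}
Induct on $m$. The first and last steps are in row $1$. Pair the insertion at $t$ with the deletion at $t+1$. If both arcs are missing, then $t\notin K$ and the pair has type $(1,1)$. If the two arcs are equal, then the inserted label is the largest, the tableau is restored, and the pair has type $(2,2)$. In this case $t$ is a singleton of $\pi'$, where the algorithm for $\pi'$ has type $(1,1)$. Otherwise, performing the deletion first gives the same tableau and changes the type by \eqref{eq:rule}. This is clear if one arc is missing, and is $(*)$ if neither is. The shift preserves the relative order of the labels, so the reordered operations are those of the algorithm for $\pi'$ at $t$. Hence the steps for $\pi$ are recovered from $K$ and the steps for $\pi'$ by inverting the flattening, just as in the definition of $\Phi^{-1}$.
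\end{proof}

\begin{rem}
The map of \cite{WY} starts with the one-row standard tableau of size $n$. For each letter $i$ of a sequence, it deletes $n$, adds $1$ to all entries that are at least $i$, and inserts $i$. Pair each insertion with the following deletion of $n$. A letter $i=n$ gives a trivial peak and changes nothing. For $i<n$, by $(*)$, the pair lowers to one step of the same process for $n-1$. By induction on $n$, their map is the inverse of the bijection in Theorem \ref{thm:one}.
\end{rem}

\begin{thebibliography}{CDDSY}

\bibitem[BHPYZ]{BHPYZ} Z. Berikkyzy, P. E. Harris, A. Pun, C. Yan and C. Zhao, On the correspondence between integer sequences and vacillating tableaux, arXiv:2405.07093.

\bibitem[CDDSY]{CDDSY} W. Y. C. Chen, E. Y. P. Deng, R. R. X. Du, R. P. Stanley and C. H. Yan, Crossings and nestings of matchings and partitions, \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 1555--1575.

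\bibitem[COSSZ]{COSSZ} L. Colmenarejo, R. Orellana, F. Saliola, A. Schilling and M. Zabrocki, An insertion algorithm on multiset partitions with applications to diagram algebras, arXiv:1905.02071.

\bibitem[CFLM]{CFLM} J. Courtiel, \'E. Fusy, M. Lepoutre and M. Mishna, Bijections for Weyl chamber walks ending on an axis, using arc diagrams and Schnyder woods, arXiv:1611.04489.

\bibitem[Fo]{Fo} S. Fomin, Schensted algorithms for dual graded graphs, \emph{J. Algebraic Combin.} \textbf{4} (1995), 5--45.

\bibitem[GT]{GT} J. B. Gil and J. O. Tirrell, A simple bijection for enhanced, classical, and 2-distant $k$-noncrossing partitions, arXiv:1806.09065.

\bibitem[HL]{HL} T. Halverson and T. Lewandowski, RSK insertion for set partitions and diagram algebras, \emph{Electron. J. Combin.} \textbf{11}(2) (2005), \#R24.

\bibitem[Kr1]{Kr1} C. Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, \emph{Adv. in Appl. Math.} \textbf{37} (2006), 404--431.

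\bibitem[Kr2]{Kr2} C. Krattenthaler, Identities for vacillating tableaux via growth diagrams, arXiv:2304.07657.

\bibitem[MR]{MR} P. Martin and G. Rollet, The Potts model representation and a Robinson--Schensted correspondence for the partition algebra, \emph{Compositio Math.} \textbf{112} (1998), 237--254.

\bibitem[St]{St} R. P. Stanley, Differential posets, \emph{J. Amer. Math. Soc.} \textbf{1} (1988), 919--961.

\bibitem[WY]{WY} D. Wu and C. H. Yan, New approaches to identities for vacillating tableaux, arXiv:2606.20896.

\end{thebibliography}

\end{document}
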